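\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Plane curve singularities and fusion rules of minimal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore, Seiberg and Staudacher \cite{MSS} proposed that the free energy of the
$(p,q)$ string equation obeys the fusion rules of the $(p,q)$ minimal model
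after a weighted-homogeneous change of couplings. For general $p>2$ only a part
of these rules has been achieved. We prove that all of them hold on the sphere,
for all coprime $p,q$ and any number of insertions, after a homogeneous
canonical transformation of the couplings and the one-point functions. On the
relevant couplings it is a polynomial change of the kind originally proposed.
For $p\geq 4$, and for $p=3$, $q\geq 8$, no change of that kind works for all
couplings. The new variables are K.~Saito's flat coordinates for the singularity
$y^p-x^q$, and the new free energy generates the $\delta$-constant stratum. It
satisfies the generalized WDVV equations, and its four-point correlators extend
the Belavin--Zamolodchikov formula to all Kac labels.
\end{abstract}

\maketitle

\section{Introduction: Fusion rules and minimal gravity.}

Fix coprime integers $2\leq p<q$. Primary fields of the $(p,q)$ minimal model
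are labeled by the Kac table
\[ K=\{\,k=rq-sp\ :\ 0<r<p,\ 0<s<q\,\}. \]
The number $k$ determines $(r,s)$, and we use either as the label. The labels
$k$ and $-k$, that is $(r,s)$ and $(p-r,q-s)$, name the same field. The set
$K_+$ of positive labels consists of the gaps of the semigroup
$\Gamma=p\ZZ_{\geq0}+q\ZZ_{\geq0}$. We write $\ka=q-p$ for the label $(1,1)$.

Define Chebyshev polynomials of $x=w+m/w$ by
\[ T_n(x;m)=w^n+(m/w)^n,\qquad U_n(x;m)=\frac{w^n-(m/w)^n}{w-m/w}, \]
and omit $m$ when $m=1$. In the algebra $\CC[y]/(U_p)$ one has
\begin{equation}\label{CG}
U_rU_{r'}=U_{|r-r'|+1}+U_{|r-r'|+3}+\dots+U_{\min(r+r',\,2p-r-r')-1}.
\end{equation}
Let $*$ be the product in $\CC[y]/(U_p)\otimes\CC[x]/(U_q)$, and let
$e_k=U_r\otimes U_s$. Then $e_\ka$ is the unit and $e_{-\ka}*e_k=e_{-k}$.
Identifying $e_k$ with $e_{-k}$ gives the {\em fusion ring} of the model, with
the basis $[k]=[-k]$. A tuple $(k_1,\dots,k_n)$ is called {\em admissible} if
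$[\ka]$ occurs in $[k_1]\cdots[k_n]$. The {\em fusion rules} say that sphere
correlators of all other tuples vanish. (In positive genus they reduce to a
parity condition.)

There are two ways to couple the model to gravity. In minimal Liouville gravity
one integrates its correlators, multiplied by those of Liouville theory, over
moduli spaces of curves, so the fusion rules are inherited. Matrix models lead
instead to the string equation of Douglas \cite{Do}. Its times scale in the same
way as the Liouville couplings, but its free energy violates the fusion rules.
Moore, Seiberg and Staudacher \cite{MSS} proposed to restore them by a
weighted-homogeneous change of times, called a resonance transformation.

For $p=2$ a formula for the transformation was proposed in \cite{BZ2}. It was
later traced to the exchange of $p$ and $q$ \cite{BR,Ar}, and this relation has
been proved in \cite{DSV}; see also \cite{AlB}. The case $p=3$ was studied by
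A.~Belavin, Dubrovin and Mukhametzhanov \cite{BDM}, and the case $q=p+1$ by
V.~Belavin \cite{B}. They recovered the known non-zero three- and four-point
numbers, but found forbidden correlators that no substitution removes. The
problem of modifying the correspondence so that the fusion rules hold for $p>2$
is raised in \cite{B} and \cite[Section 7]{AB}.

We solve this problem for all $(p,q)$ and any number of insertions
(Theorem~\ref{main}). The modification is to treat one-point functions as momenta
conjugate to the times, and to let the resonance transformation be canonical.
The momenta drop out when the irrelevant couplings are switched off. Thus the
original proposal holds for the relevant fields of every model, and for all
fields of the models $(2,q)$, $(3,4)$, $(3,5)$. It fails for all other models,
except possibly $(3,7)$, which we leave undecided (Theorem~\ref{nogo}). Our
correlators with at most four insertions agree with the formulas of Liouville
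gravity (Theorem~\ref{four}). We do not claim that the transformation is unique,
and we do not evaluate Liouville integrals with five or more insertions.

The proof takes place on the base of the miniversal deformation of $y^p-x^q$,
and several of its ingredients are known. The base has a symplectic form
\cite{VG}, for which the $\delta$-constant stratum is Lagrangian (see
\cite{CMS}) and Saito's flat coordinates \cite{S} are Darboux \cite{Du}. Fusion
rings are Jacobian rings of Chebyshev polynomials \cite{Ge}. The curve
$T_p(y)=T_q(x)$ and its node-preserving deformations were introduced into
minimal string theory in \cite{SS}. The technique of expanding periods at
infinity to reach the $n$KdV variables, and at Morse points to reach the
stationary phase series $R$, is from \cite{Gi}. The new point is that the flat
coordinates of this two-variable singularity serve as Liouville couplings and
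one-point functions.

Sections 2 and 3 set up the problem and state Theorem~\ref{main}. Section 4
constructs the flat coordinates. In Section 5 we show that they differ from the
Puiseux coefficients at infinity by a resonance transformation
(Theorem~\ref{darboux}). Section 6 identifies solutions of the string equation
with the $\delta$-constant stratum. In Section 7 we derive the fusion rules from
stationary phase expansions (Theorem~\ref{type}). Section 8 treats relevant
couplings and explicit correlators, and the Appendix proves Theorem~\ref{nogo}.

\section{The string equation.}

Throughout, $\Res$ denotes the coefficient of $d\zeta/\zeta$ in an expansion at
$\zeta=\infty$. We use the genus-$0$ string equation in parametric form
\cite{Kr}. A solution is a pair of polynomials $x=\xi^p+O(\xi^{p-2})$ and
$y(\xi)$ such that, in the coordinate $\zeta=x^{1/p}=\xi+\dots$,
\begin{equation}\label{string}
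y=\zeta^q+\sum_{k\in K_+}t_k\zeta^{k-p}+\sum_{k\leq0}t_k\zeta^{k-p}.
\end{equation}
The $t_k$ with $k\in K_+$ are the {\em times}. Equation \eqref{string} says that
the first two terms on the right add up to a polynomial in $\xi$ modulo
$O(\xi^{-p})$. After a rescaling of times this is the critical point equation
for the action $\Res\,(x^{1+q/p}+\sum t_kx^{k/p})\,d\xi$ used in \cite{BDM,B}.

The background of Liouville gravity is the {\em Chebyshev solution}
$x=T_p(\xi)$, $y=T_q(\xi)$. If $\xi=w+1/w$, then $w/\zeta$ is a series in
$\zeta^{-2p}$. Hence $y=w^q+w^{-q}$ involves only $k\in p\pm q-2p\ZZ_{\geq0}$,
and has the form \eqref{string}.

A variation of a solution satisfies
\begin{equation}\label{var}
\delta y\,dx-\delta x\,dy=p\sum_k\delta t_k\,\zeta^{k-1}d\zeta .
\end{equation}
The left side is a polynomial $1$-form in $\xi$. Such a form is determined by
its terms with $k>0$, which may be arbitrary. It corresponds to exactly one pair
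$(\delta x,\delta y)$, because $T_p'$ and $T_q'$ are coprime. So the Chebyshev
solution has a unique formal deformation with prescribed times. The coefficients
$(t_k)_{k\in K}$ of this deformation sweep out a formal submanifold
$L\subset\CC^K$ at a point $t^\circ$, the {\em Chebyshev point}.

A polynomial form has no residue. Multiplying one form \eqref{var} by the
primitive of another, we find that $L$ is Lagrangian with respect to
\[ \Omega=\sum_{k\in K_+}\frac{dt_k\w dt_{-k}}{k}. \]
Give $t_k$ the weight $p+q-k$, which is never zero, and let $E$ be the
corresponding Euler field. Rescaling $\xi$ shows that $E$ is tangent to $L$. The
{\em free energy} is the function of times defined by
\begin{equation}\label{free}
\p\F/\p t_k=-t_{-k}/k,\qquad E\F=2(p+q)\F .
\end{equation}
Up to a constant factor, it is the logarithm of the dispersionless tau-function
\cite{Kr}.

\section{Resonance transformations.}

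Variables of negative weight are called {\em irrelevant}, and the other times
{\em relevant}. A homogeneous power series is a polynomial modulo any power of
the ideal generated by the irrelevant variables. It therefore has a Taylor
expansion at every point where these variables vanish, for instance at
$t^\circ$. Identities between homogeneous series survive this re-expansion.

\begin{definition}
A {\em resonance transformation} is a change of coordinates
$\la_k=t_k+O(t^2)$, $k\in K$, given by power series at the origin of $\CC^K$,
such that $\la_k$ is homogeneous of weight $p+q-k$ and
$\Omega=\sum_{k\in K_+}d\la_k\w d\la_{-k}/k$. It is {\em ordinary} if the
$\la_k$ with $k>0$ depend only on the times.
\end{definition}

If the $\la_k$ with $k>0$ are coordinates on $L$, then \eqref{free}, with $\la$
in place of $t$, defines a new free energy $\G$. We denote its partial
derivatives by $\G_{k_1\dots k_n}$. The form
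\begin{equation}\label{closed}
\sum_{k\in K_+}(\la_{-k}\,d\la_k-t_{-k}\,dt_k)/k
\end{equation}
is closed and restricts to $d(\F-\G)$ on $L$. For an ordinary transformation it
contains only differentials of the times. In that case
$\G(\la)=\F(t(\la))+h(\la)$, where $h$ is a homogeneous power series in the
$\la_k$, $k>0$. These are the transformations of \cite{MSS,BZ2,BDM,B}. There
$\la_\ka$ is the cosmological constant, and $h$ accounts for the terms analytic
in it, which are discarded.

\begin{theorem}\label{main}
For all coprime $2\leq p<q$ there is a resonance transformation with the
following properties. The Chebyshev point has coordinates $\la_\ka=-q/p$,
$\la_{-\ka}=1$, and $\la_k=0$ for $k\neq\pm\ka$. The $\la_k$ with $k>0$ are
coordinates on $L$. At the Chebyshev point
\[ \G_{k_1\dots k_n}=0 \]
for every $n\geq1$ and every tuple $(k_1,\dots,k_n)$ that is not admissible.
\end{theorem}

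\begin{remark}
The forbidden correlators cannot be removed one at a time. For example, when
$p=2$ and $q\geq13$, the tuple with $s=2,2,2,6$ is not admissible, but the
weights $6,6,6,14$ allow no cubic counterterm for it.
\end{remark}

\section{Flat coordinates.}

Give $x$ and $y$ the weights $p$ and $q$. The miniversal deformation
\[ F=y^p-x^q-p\sum_{k\in K}\tau_k\phi_k,\qquad \phi_k=x^{q-s-1}y^{r-1}, \]
is homogeneous of weight $pq$ if $\tau_k$ has weight $p+q-k$. Let $o$ be the
label $(1,q-1)$, so that $\phi_o=1$, and put $\p_a=\p/\p\tau_a$.

Let $\Lambda^i$ be the space of $i$-forms in $x,y$ with coefficients in
$\CC[x,y][[\tau]]$. On the Brieskorn module $H=\Lambda^2/dF\w d\Lambda^0$ define
\begin{equation}\label{rules}
z[d\alpha]=-[dF\w\alpha],\qquad D_a[\eta]=z[\p_a\eta]+[\p_aF\cdot\eta].
\end{equation}
These rules describe how $z$ and $z\p_a$ act on integrals $\int e^{F/z}\eta$. We
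use two standard facts (see \cite{S,H}, and \cite{LLS} for the formal setting).
The module $H$ is free over $\CC[z][[\tau]]$ with the basis
$\phi_k\,dx\w dy$. The operator $D=\sum d\tau_aD_a$ commutes with $z$, and
$z^{-1}D$ is a flat connection. The next statement is the usual construction of
a primitive form by Birkhoff factorization.

\begin{proposition}\label{birk}
There is a unique basis $\om=(\om_k)_{k\in K}$ of $H$, equal to
$(\phi_k\,dx\w dy)$ at $\tau=0$, such that $D\om=C\om$ with a matrix of
$1$-forms $C$ independent of $z$. Uniqueness also holds after restriction to any
formal curve through $\tau=0$.
\end{proposition}

\begin{proof}
Let $\phi$ be the monomial basis and $D\phi=B\phi$. Solve $z\,d\Phi=B\Phi$,
$\Phi(0)=1$, over $\CC[z,z^{-1}][[\tau]]$. Order by order in $\tau$, factor
$\Phi=\Phi_+\Phi_-$ with $\Phi_+$ polynomial in $z$ and $\Phi_-=1+O(z^{-1})$.
The basis $\om=\Phi_+^{-1}\phi$ has
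\[ C=\Phi_+^{-1}B\Phi_+-z\Phi_+^{-1}d\Phi_+=z\,d\Phi_-\,\Phi_-^{-1}, \]
which is polynomial both in $z$ and in $z^{-1}$. If $g\om$ is another such
basis, then $z\,dg=C'g-gC$. The lowest-order term of $z\,dg$ is thus independent
of $z$ and divisible by $z$. Hence $g=1$.
\end{proof}

By uniqueness $\om_k$ is homogeneous of weight $pq+k$. We represent it by a
homogeneous $2$-form equal to $\phi_k\,dx\w dy$ at $\tau=0$. Flatness gives
$dC=0$, and the {\em flat coordinates} $\la_k=\tau_k+O(\tau^2)$ are defined by
\begin{equation}\label{flat}
D\om_o=-p\sum_k d\la_k\,\om_k .
\end{equation}
They are homogeneous. Put $\U=C(E)/pq$ and $V=\operatorname{diag}(k/pq)$, where
$E$ is the Euler field in $\tau$. Then
\begin{equation}\label{euler}
F\om=\U\om-z(1+V)\om,\qquad d\U=C+VC-CV .
\end{equation}
The second identity holds because $C_{kl}$ is closed and has weight $pq+k-l$.
For the first, let $e=px\p_x+qy\p_y$ and let $\eta$ have weight $d$. Then
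$d(i_e\eta)=d\cdot\eta-E\eta$ and $dF\w i_e\eta=(pqF-EF)\eta$. So \eqref{rules}
gives $pq[F\eta]=D_E[\eta]-d\cdot z[\eta]$.

\section{Expansions at infinity.}

Let $\ell$ be a new variable. The equation $F(\zeta^p,y,\tau)=\ell$ has a unique
solution $y\in\CC[\ell]((\zeta^{-1}))[[\tau]]$ equal to
$\zeta^q(1+\ell\zeta^{-pq})^{1/p}$ at $\tau=0$. We call it {\em the branch}. For
$\eta=g\,dx\w dy$, let $\widehat\eta$ be the restriction of $g\,dx/F_y$ to the
branch. On the branch
\begin{equation}\label{hat}
\widehat{F\eta}=\ell\,\widehat\eta,\qquad \widehat{dF\w\alpha}=-\alpha .
\end{equation}
Multiplying $\zeta$ by $p$-th roots of unity produces all $p$ roots $y$ of
$F=\ell$. The sum of $g/F_y$ over the roots is a polynomial in $x$ in each order
in $\tau$. Therefore $\Res\widehat\eta=0$, and we can define a skew-symmetric
pairing
\[ \langle\eta,\eta'\rangle=\Res\,(d^{-1}\widehat\eta)\,\widehat{\eta'}
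\ \in\ \CC[\ell][[\tau]] . \]
It descends to $H$, since
$\langle dF\w dg,\eta'\rangle=-\Res\widehat{g\eta'}=0$. The following is a
formal version of the formula for the intersection form in \cite{S,Du}.

\begin{proposition}\label{pairing}
$\langle\om_k,\om_l\rangle=\delta_{k+l,0}/k$.
\end{proposition}

\begin{proof}
Write $\eta=d(g\,dx)$. Then $z\eta$ is represented by $-dF\w g\,dx$, and
$\widehat{z\eta}=g\,dx$. Differentiate this at fixed $\zeta$, using
$\p_\ell y=1/F_y$ and $\p_ay=-\p_aF/F_y$. We get
$\p_\ell\widehat{z\eta}=-\widehat\eta$ and
$\p_a\widehat{z\eta}=\widehat{D_a\eta}$. Let $\Pi$ be the matrix
$\langle\om_k,\om_l\rangle$, and put $M=(1+V)^{-1}(\ell-\U)$. By \eqref{euler}
and \eqref{hat}, $z\om$ can be replaced by $-M\om$ inside the pairing. Hence
\[ \p_\ell(M\Pi M^t)=\Pi M^t+M\Pi,\qquad
\p_a(M\Pi M^t)=-C_a\Pi M^t-M\Pi C_a^t . \]
Modulo a fixed power of the ideal $(\tau)$, the matrix $\Pi$ is a polynomial in
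$\ell$. Let $\Pi'\ell^m$ be its top term. The coefficient of $\ell^{m+1}$ in the
first equation gives
\[ \Big(m-\frac{k+l}{pq}\Big)\Pi'_{kl}=0 . \]
If $pq$ divides $k+l=(r+r')q-(s+s')p$, then $r+r'=p$ and $s+s'=q$, so $k+l=0$.
Thus $m=0$, and $\Pi$ does not depend on $\ell$. Now the coefficient of $\ell^2$
in the second equation gives $\p_a\Pi=0$. Finally,
$\widehat{\om_k}=\zeta^{k-1}d\zeta$ at $\tau=0$, $\ell=0$.
\end{proof}

\begin{theorem}\label{darboux}
There are homogeneous $X=x+O(\tau)$ and $Y=y+O(\tau)$ in $\CC[x,y][[\tau]]$ such
that $dX\w dY=\om_o$, and such that on the branch with $\ell=0$ the expansion of
$Y$ in $Z=X^{1/p}$ has the form \eqref{string}. Its coefficients $t_k(\tau)$,
$k\in K$, are related to the flat coordinates by a resonance transformation.
\end{theorem}

\begin{proof}
Write $\om_o=P\,dx\w dy$, and start with $X=x$, $Y=\int_0^yP\,dy$. We must remove
from $Y-Z^q$ the terms $c_kZ^{k-p}$ with $0<k\in\Gamma$. For each such $k$ fix a
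representation $k=ap+bq$ with $a,b\geq0$. Suppose that all $c_k$ are
$O(\tau^n)$, $n\geq1$. Apply to $(X,Y)$ the time-one flow $\dot X=Q_Y$,
$\dot Y=-Q_X$ of
\[ Q=\sum_k\frac pk\,c_k(\tau)X^aY^b . \]
This sum is finite in each order in $\tau$, and has weight $p+q$. The flow
preserves $dX\w dY$. Modulo $O(\tau^{n+1})$ it changes the expansion of $Y\,dX$
by $-dQ=-p\sum c_kZ^{k-1}dZ$. So the new $c_k$ are $O(\tau^{n+1})$, and the
iteration converges to the required $X,Y$. The resulting $t_k(\tau)$ are
homogeneous.

Let $\delta$ be the derivative in $\tau_a$ along the family of branches, at fixed
$\zeta$. Thus $\delta=\p_a-(\p_aF/F_y)\p_y$. The form
$\theta_a=\delta Y\,dX-\delta X\,dY$ does not depend on the parametrization of
the branch, so
\begin{equation}\label{theta}
\theta_a=p\sum_k\p_at_k\,Z^{k-1}dZ .
\end{equation}
Put $\beta_a=\p_aY\,dX-\p_aX\,dY\in\Lambda^1$, so that $d\beta_a=-\p_a\om_o$.
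Since $Y_y\,dX-X_y\,dY=P\,dx$, we also have
\[ \theta_a=\beta_a-\p_aF\,P\,dx/F_y=-\widehat{\eta_a},\qquad
\eta_a=dF\w\beta_a+\p_aF\cdot\om_o . \]
By \eqref{rules} and \eqref{flat}, the class of $\eta_a$ is
$D_a\om_o=-p\sum\p_a\la_k\,\om_k$. We compute $\langle\eta_a,\eta_b\rangle/p^2$
first from \eqref{theta}, taking the residue in the coordinate $Z$, and then
from Proposition~\ref{pairing}:
\[ \sum_{k\neq0}\frac{\p_at_k\,\p_bt_{-k}}{k}
=\sum_{k\in K}\frac{\p_a\la_k\,\p_b\la_{-k}}{k}. \]
If $k\notin K$, then $|k|\in\Gamma$ and the term on the left vanishes. So both
$t$ and $\la$ are Darboux coordinates for the same form $\Omega$.

At $\tau=0$ the form $\theta_a$ differs from $p\sum\p_a\la_k\zeta^{k-1}d\zeta$ by
the differential of a polynomial in $\zeta^p,\zeta^q$. Such a polynomial has no
exponents in $K$. Hence $t_k$ and $\la_k$ have the same linear part.
\end{proof}

\section{The Chebyshev curve.}

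Let $\nu$ have weight $2$. The polynomials $T_p(y;\nu^q)-T_q(x;\nu^p)$ form a
homogeneous curve in the $\tau$-space, on which the irrelevant variables vanish.
Let $\tau^\circ$ be its point $\nu=1$, and let $F^\circ=T_p(y)-T_q(x)$. All
objects of Sections 4 and 5 are homogeneous, so we may re-expand them at
$\tau^\circ$. This includes the branch: modulo a power of the irrelevant ideal,
its exponents are bounded above and its coefficients are polynomials in $\tau$.

\begin{proposition}\label{cheb}
At $\tau^\circ$ we have $\om_k=[U_r(y)U_{q-s}(x)\,dx\w dy]$ and $t=t^\circ$. The
flat coordinates $\la^\circ$ of this point are those listed in
Theorem~\ref{main}.
\end{proposition}

\begin{proof}
The polynomials $T_n(x;m)$ and $U_n(x;m)$ satisfy
\begin{gather*}
\p_xT_n=nU_n,\qquad \p_mT_n=-nU_{n-1},\qquad \p_mU_j=-\p_xU_{j-1},\\
U_{q-1}U_j-U_qU_{j-1}=m^{j-1}U_{q-j}.
\end{gather*}
For $F=T_p(y;m')-T_q(x;m)$ put $\om_{r,j}=[U_r(y;m')U_j(x;m)\,dx\w dy]$. These
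identities and \eqref{rules} give
\[ D_m\om_{r,j}=q\,m^{j-1}\om_{r,q-j},\qquad
D_{m'}\om_{r,j}=-p\,(m')^{r-1}\om_{p-r,j}. \]
The coefficients do not involve $z$. By Proposition~\ref{birk},
$\om_k=\om_{r,q-s}$ along the curve $m=\nu^p$, $m'=\nu^q$. Taking $r=j=1$ and
comparing with \eqref{flat}, we get $\la_\ka=-q\nu^p/p$, $\la_{-\ka}=\nu^q$, and
$\la_k=0$ otherwise.

The function $P$ has weight $0$, so $P=1$ on the curve. The branch there is
$x=w^p+(\nu/w)^p$, $y=w^q+(\nu/w)^q$, which already has the form \eqref{string}.
So all the Hamiltonians $Q$ vanish on the curve, $(X,Y)=(x,y)$ there, and
$t(\tau^\circ)=t^\circ$.
\end{proof}

The critical points of $F^\circ$ are $y=2\cos(\pi a/p)$, $x=2\cos(\pi b/q)$ with
$0<a<p$, $0<b<q$. They are non-degenerate. Functions on the critical set form the
algebra
\[ A=\CC[x,y]/(U_p(y),U_q(x)). \]
It contains $J_p=U_{p-1}(y)=(-1)^{a+1}$, $J_q=U_{q-1}(x)=(-1)^{b+1}$ and
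$J=J_pJ_q$. From now on we identify $e_k$ with $U_r(y)U_{q-s}(x)\in A$. Then
\begin{equation}\label{alg}
e_k*e_l=J_q\,e_ke_l,\qquad Je_k=e_{-k},\qquad e_o=1,\qquad F^\circ=2J_q-2J_p .
\end{equation}
The algebra is the sum of the ideals $A^\pm=(1\pm J)A$. The nodes of the curve
$F^\circ=0$ are the critical points where $J=1$. So $A^-$ consists of the
functions vanishing at the nodes. It has the basis $\psi_k=e_k-e_{-k}$,
$k\in K_+$.

Write the critical values of $F$ near $\tau^\circ$ as $F^\circ+u$, where
$u\in A$. Since $du=-p\sum\phi_k\,d\tau_k$ at $\tau^\circ$, we may use $u$ as a
formal coordinate. The condition $u\in A^-$ says that all nodes persist. It
defines the {\em $\delta$-constant stratum} $\Delta$.

\begin{proposition}\label{stratum}
The map $\tau\mapsto t(\tau)$ identifies $\Delta$ with $L$.
\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of the local ring of $\Delta$. We first
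extend $(T_p(\xi),T_q(\xi))$ to a parametrization of the curves $F=0$ over
$\Delta$, polynomial in $\xi$ in each order. Suppose that
$f(\xi)=F(x(\xi),y(\xi))$ vanishes modulo $\mathfrak n^n$. Corrections of order
$n$ change $f$ by elements of the ideal in $\CC[\xi]$ generated by $F^\circ_x$
and $F^\circ_y$. The parametrization is an immersion and the critical points are
Morse. So this ideal consists of all polynomials vanishing at the preimages
$\xi_0$ of the nodes.

Near a node, the Morse lemma with parameters gives $F=f_1f_2$ over $\Delta$, in
local coordinates $f_1,f_2$. Modulo $\mathfrak n$, one of the functions
$f_i(\xi)$ has a simple zero at $\xi_0$. It therefore has an exact zero
$\xi_1\in\xi_0+\mathfrak n$. From $f(\xi_1)=0$ we get
$f(\xi_0)\in\mathfrak n^{n+1}$. Thus $f$ can be removed in order $n$.

Substituting the parametrization into $X$ and $Y$ gives another deformation of
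$(T_p,T_q)$. A substitution $\xi\mapsto\xi+g(\xi)$ changes $X$ by $gT_p'$ in the
leading order, so we can achieve $X=\xi^p+O(\xi^{p-2})$ order by order. By
Hensel's lemma the parametrization traces the branch near $\xi=\infty$. So it is
a solution of \eqref{string} with the coefficients $t_k(\tau)$, and
$t(\Delta)\subset L$. Equality follows because the $t_k$ are coordinates at
$\tau^\circ$ and $\dim\Delta=|K_+|=\dim L$.
\end{proof}

\section{From stationary phase to fusion rules.}

Expand $\int e^{F/z}\om_k$ by formal stationary phase at each critical point.
Remove the exponential of the critical value, and the Gaussian prefactor taken at
$\tau^\circ$. The resulting series together form an element
$\Psi e_k\in A[[z,u]]$, and this defines an operator $\Psi(z,u)$ on $A$. Let
$S(u)$ be the operator with $S(0)=0$ and $dS\,e_k=\sum_lC_{kl}e_l$. Formal
integrals obey the rules \eqref{rules}. So $D\om=C\om$ and \eqref{flat} become
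\begin{equation}\label{psi}
z\,d\Psi+du\,\Psi=\Psi\,dS,\qquad \la-\la^\circ=-\frac1p\,S(u)1 .
\end{equation}
Here $\la=\sum\la_ke_k$, and elements of $A$ act by multiplication.

Let $B_\alpha(z)=1+(4\alpha^2-1)z/16+\dots$ be the normalized stationary phase
series of $\int\cos(\alpha\varphi)\,e^{2(1-\cos\varphi)/z}d\varphi$ at
$\varphi=0$. The series $R(z)=\Psi(z,0)=1+R_1z+\dots$ is given by
\begin{equation}\label{R}
R(z)\,e_k=B_{r/p}(zJ_p)\,B_{1-s/q}(-zJ_q)\,e_k .
\end{equation}
Indeed, by Proposition~\ref{cheb} the integral at $\tau^\circ$ is a product of
two one-dimensional integrals. Put $y=2\cos((\pi a+\varphi)/p)$. Then
$T_p(y)=-2J_p\cos\varphi$, and the part of $U_r(y)\,dy/d\varphi$ even in
$\varphi$ is $-(2/p)\sin(\pi ra/p)\cos(r\varphi/p)$. The odd part contributes
nothing. The $x$-integral is treated in the same way. (Compare the $R$-matrix of
the shifted Witten class in \cite{PPZ}.)

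The element $\iota=[(1,q-1)]=[(p-1,1)]$ of the fusion ring satisfies
$\iota^2=[\ka]$.

\begin{definition}
A multilinear map $f:A^{\otimes n}\to A$ has {\em type} $m\in\ZZ/2$ if $e_l$ can
occur in $f(e_{k_1},\dots,e_{k_n})$ only when $[l]$ occurs in
$\iota^m[k_1]\cdots[k_n]$. A polynomial or formal map has type $m$ if the
polarizations of all its homogeneous parts do.
\end{definition}

Maps of a given type form a vector space, which is preserved by permutations of
the arguments. The structure constants of the fusion ring are non-negative, so
types add when one map is substituted into another. By \eqref{alg}, the product
of $A$, the operators $J_p$ and $J_q$, and the constant $1=e_o$ all have type
$1$. By \eqref{R}, the operator $R_m$ has type $m$.

\begin{theorem}\label{type}
The map $u\mapsto\la-\la^\circ$ from the critical values to the flat coordinates
has type $0$. Its linear part is $-u/p$.
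\end{theorem}

\begin{proof}
Let $\Psi_n=\sum_m\Psi_{n,m}z^m$ and $S_n$ be the parts of degree $n$ in $u$.
Contracting \eqref{psi} with the radial vector field gives
\begin{equation}\label{rec}
nz\,\Psi_n+u\,\Psi_{n-1}=\sum_{j=1}^nj\,\Psi_{n-j}S_j,\qquad \Psi_0=R .
\end{equation}
Regard an operator depending on $u$ as a map with one more argument. We claim
that $S_n$ has type $1$ and $\Psi_{n,m}$ has type $m$. This holds for
$\Psi_0=R$. Assume it in degrees below $n$. Since $R(0)=1$, the constant term of
\eqref{rec} in $z$ expresses $S_n$ through maps of type $1$. The coefficient of
$z^{m+1}$ then expresses $\Psi_{n,m}$ through maps of type $(m+1)+1$. This proves
the claim. Substituting the constant $1$ into $S(u)$ gives a map of type $0$.
For $n=1$ the recursion gives $S_1=u$ and $\Psi_{1,0}=[R_1,u]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the transformation of Theorem~\ref{darboux}. The coordinates of the
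Chebyshev point were found in Proposition~\ref{cheb}. By
Proposition~\ref{stratum}, $L$ is parametrized by $u=(1-J)v$, where $v$ runs over
the span of the $e_k$ with $k>0$. Let $f_+(v)$ and $f_-(v)$ be the parts of
$\la-\la^\circ$ with $k>0$ and with $k<0$.

The operator $J$ and the coordinate projections have type $0$. By
Theorem~\ref{type}, so do $f_\pm$. Since $f_+(v)=-v/p+O(v^2)$, the map $f_+$ is
invertible. Its inverse is obtained by iterated substitution, and has type $0$
as well. Thus $L$ is the graph of the map $f_-\circ f_+^{-1}$ of type $0$.

For $n\geq2$ it follows that
\[ \G_{k_1\dots k_n}=-\frac1{k_n}\,
\frac{\p^{n-1}\la_{-k_n}}{\p\la_{k_1}\cdots\p\la_{k_{n-1}}} \]
vanishes at $\la^\circ$ unless $[k_n]$ occurs in $[k_1]\cdots[k_{n-1}]$. This
condition is admissibility, because $[\ka]$ occurs in $[k][l]$ exactly when
$[k]=[l]$. For $n=1$ we have $\la^\circ_{-k}=0$ unless $k=\ka$.
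\end{proof}

Formulas \eqref{psi}--\eqref{rec} compute any correlator in finitely many steps.

\section{Some applications.}

We first return to the original proposal of \cite{MSS}.

\begin{corollary}
Set the irrelevant times equal to zero. Then the relevant times are homogeneous
polynomials in the relevant $\la_k$, $k>0$, and $\F(t(\la))-\G(\la)$ is a
polynomial. In particular, for the models $(2,q)$, $(3,4)$ and $(3,5)$ an
ordinary resonance transformation enforces all fusion rules.
\end{corollary}

\begin{proof}
By homogeneity, the irrelevant $t_k$ and the irrelevant $\la_k$ generate the same
ideal. The remaining variables have positive weights. The momenta $\la_{-j}$,
$j>0$, have weights above $p+q$, so they cannot enter the times. The closed form
\eqref{closed} now contains only $d\la_k$ with $k>0$. It is therefore the
differential of a homogeneous polynomial in these variables, and homogeneity
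fixes the constant of integration. Finally, the largest label is $pq-p-q$, so all
times are relevant exactly when $(p-2)(q-2)<4$.
\end{proof}

These three cases are the simple singularities $A_{q-1}$, $E_6$ and $E_8$.

Next we compute the correlators. Extend $\G_{k_1\dots k_n}$ to negative labels as
an odd function of each $k_i$. For an admissible tuple, choose the signs so that
$e_\ka$ occurs in $e_{k_1}*\dots*e_{k_n}$. Then $e_{-\ka}$ does not occur, by the
parities in \eqref{CG}, because $p$ or $q$ is odd.

For four labels $k_i=(r_i,s_i)$, let $m$ be the multiplicity of $U_1$ in
$\prod U_{r_i}\in\CC[y]/(U_p)$, and $n$ its multiplicity in
$\prod U_{s_i}\in\CC[x]/(U_q)$. The labels can be split into two pairs in three
ways. For each splitting there are $mn$ {\em intermediate labels} $k\in K$,
namely those for which $e_k$ occurs in the $*$-products of both pairs. We write
$\sum'$ for the sum over all $3mn$ of them.

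\begin{theorem}\label{four}
The matrices $G_i=(\G_{ijk})_{j,k\in K_+}$ satisfy the generalized WDVV equations
$G_iG_\ka^{-1}G_j=G_jG_\ka^{-1}G_i$ on $L$. At the Chebyshev point, for
admissible tuples with signs chosen as above,
\[ \G=\frac{q}{q^2-p^2},\qquad \G_{kk}=\frac1{|k|},\qquad
\G_{k_1k_2k_3}=-\frac1q, \]
\begin{equation}\label{4pt}
\G_{k_1k_2k_3k_4}=\frac1{2q^2}\Big({\sum}'\,|k|-mn\,(mq+np)\Big).
\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} {\em The cubic form.} In this proof $\Psi$ is taken at $z=0$. Regard
$a\in A$ as a constant vector field in the coordinates $\la$, and put
$a\bullet b=-(\p_aS)b/p$. By \eqref{psi},
\[ a\bullet1=a,\qquad a\,\bullet\;=\;-\tfrac1p\,\Psi^{-1}(\p_au)\Psi . \]
These operators commute, so $\bullet$ is commutative and associative. Let $\U$
act on $A$ as $\p_ES/pq$. Critical values have weight $pq$, so
$\U=\Psi^{-1}(F^\circ+u)\Psi$. Transposing \eqref{euler} gives
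\begin{equation}\label{dU}
\p_a\U=-p\,(a\bullet{}+[a\bullet{},V]).
\end{equation}
A vector $a$ is tangent to $L$ when $\p_au\in A^-$. Since $a=a\bullet1$ and
$\Psi1$ is invertible in $A$, the tangent space is $\T=\Psi^{-1}A^-$. It is an
ideal for $\bullet$. It is also the image of $\U$, and $\U$ is invertible on it.

Define $(e_k,e_l)=\delta_{k+l,0}$, so that $\Omega(Va,b)=(a,b)/pq$. The
coordinate vector fields on $L$ are $v_i=e_i-\sum_{j>0}j\,\G_{ij}e_{-j}$. Writing
$\p_i$ for the derivative along $v_i$, we have $\G_{ijk}=\Omega(\p_iv_j,v_k)$.
Let $v_j=\U b_j$ with $b_j\in\T$. By \eqref{dU}, $\p_iv_j$ equals
$pV(v_i\bullet b_j)$ modulo the Lagrangian subspace $\T$. Hence on all of $L$
\begin{equation}\label{cubic}
q\,\G_{ijk}=(v_i\bullet b_j,\,v_k).
\end{equation}
Thus $G_\ka^{-1}G_i$ is the operator $(v_\ka\bullet)^{-1}(v_i\bullet)$ on $\T$.
(The matrix $G_\ka$ is invertible by the next step.) These operators commute,
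which gives the WDVV equations.

{\bf 2.} {\em Up to three insertions.} At the Chebyshev point $v_i=\psi_i$, which
gives the two-point correlators. The value of $\G$ follows from \eqref{free}.

Write $\equiv$ for equality modulo the ideal $A^+$. Then $\psi_i\equiv2e_i$ and
$F^\circ\equiv4J_q$, and $b_j=J_q\psi_j/4$. Let $\ep(a)$ be the coefficient of
$e_\ka$ in $a$ minus that of $e_{-\ka}$. This functional vanishes on $A^+$, and
$(a,\psi_k)=-\ep(a*e_k)$. So \eqref{cubic} gives
$q\,\G_{ijk}=-\ep(e_i*e_j*e_k)$.

{\bf 3.} {\em Four insertions.} Differentiate \eqref{cubic} along $v_l$ at the
Chebyshev point, using $\U\,\p_lb_j=\p_lv_j-(\p_l\U)b_j$. We list the
contributions to $2q^2\G_{ijkl}$.

Replacing $v_i$ in \eqref{cubic} by any $a\in A$ gives
$-\frac12\ep(a*e_j*e_k)$, and likewise for $v_j$ and $v_k$. By step 2,
$\p_lv_i\equiv-N(e_i*e_l)/q$, where $Ne_k=|k|e_k$. So the derivatives of the
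three vectors contribute $\sum'|k|$.

The operator $V$ interchanges $A^+$ and $A^-$, and $A^+A^-=0$. So \eqref{dU}
gives $-(\p_l\U)b_j\equiv p\,\psi_lb_j\equiv p\,e_l*e_j$. This contributes
$-pq\,mn$.

It remains to differentiate the product. From $\Psi=1+[R_1,u]+O(u^2)$ and
$a\bullet1=a$, the part of $a\bullet b$ linear in $u$ is
$[a,[R_1,u]]b-b\,[a,[R_1,u]]1$, that is
\begin{multline}\label{eight}
aR_1(bu)+bR_1(au)+uR_1(ab)\\
-R_1(abu)-abR_1(u)-auR_1(b)-buR_1(a)+abuR_1(1).
\end{multline}
Adding a multiplication operator to $R_1$ does not change \eqref{eight}. By
\eqref{R} we may therefore take
$4R_1e_k=\big(J_p\,r^2/p^2-J_q(q-s)^2/q^2\big)e_k$. With
\[ h_k=\frac qp\,r(p-r)+\frac pq\,s(q-s) \]
this gives
\[ R_1\psi_k\equiv\frac{J_q}{4pq}\,(h_k-pq)\,\psi_k,\qquad
R_1(1)\equiv-\frac{J_q}{4pq}\Big(\frac qp+\frac pq\Big). \]
Put $a=\psi_i$, $b=J_q\psi_j/4$, $u=-p\psi_l$ in \eqref{eight}, pair with
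$\psi_k$, and multiply by $2q$. The result is
\[ {\sum}'(h_k-pq)-mn\sum_{i=1}^4(h_{k_i}-pq)-mn\Big(\frac qp+\frac pq\Big). \]
In the total the terms with $pq$ cancel, and we obtain
\begin{equation}\label{pre}
2q^2\G_{k_1k_2k_3k_4}={\sum}'(|k|+h_k)
-mn\Big(\sum_{i=1}^4h_{k_i}+\frac qp+\frac pq\Big).
\end{equation}

{\bf 4.} {\em Summation.} We claim that the sum of $r(p-r)$ over the $3m$
intermediate values of $r$ equals
\[ m\Big(1+\sum_{i=1}^4r_i(p-r_i)\Big)-pm^2 . \]
Neither quantity changes when two of the $r_i$ are replaced by $p-r_i$. So we may
assume that $r_1\leq\dots\leq r_4$ and $r_3+r_4\leq p$. By \eqref{CG}, each
splitting gives a progression of $m$ values with step $2$. If
$r_1+r_4\leq r_2+r_3$, then $m$ and the three midpoints are $r_1,r_2,r_3,r_4$.
Otherwise they are $\sigma-r_4,\dots,\sigma-r_1$, where $\sigma=\sum r_i/2$. In
both cases these four numbers have the same sum and the same sum of squares as
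the $r_i$. Each progression has variance $(m^2-1)/3$, and the claim follows.
Together with its analogue for $s$, it turns \eqref{pre} into \eqref{4pt}.
\end{proof}

\begin{remark}
The ratios that do not depend on normalizations are
\[ \frac{\G\,\G_{k_1k_2k_3}^2}{\prod\G_{k_ik_i}}=\frac{\prod|k_i|}{q(q^2-p^2)},
\qquad
\frac{\G\,\G_{k_1k_2k_3k_4}}{\prod\G_{k_ik_i}^{1/2}}
=\frac{\sum'|k|-mn(mq+np)}{2q(q^2-p^2)}\,\prod|k_i|^{1/2}. \]
The first is the three-point number of Liouville gravity. When the number of
conformal blocks is maximal, so that $(m,n)=(r_1,s_1)$, the second is the
four-point number of A.~Belavin and Al.~Zamolodchikov \cite{BZ1}. See
\cite[Section 2.4]{BDM}, where $p$ and $q$ are interchanged. Formula \eqref{4pt}
needs no such assumption, and it reproduces all nine numerically computed moduli
integrals in \cite[Table 1]{AB}. For instance, take $(p,q)=(4,15)$, $r_i=1$ and
$s=3,3,3,7$. Then $m=n=1$, and half of the bracket in \eqref{4pt} is
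$(15-19)/2=-2$. The tabulated absolute value is $2.00009$.
\end{remark}

\section*{Appendix: Ordinary transformations}

Obstructions at three points were found in \cite{BDM} for $p=3$ and in \cite{B}
for $q=p+1$. We extend them to the remaining models.

\begin{theorem}\label{nogo}
Let $p\geq4$, or let $p=3$ and $q\geq8$. Consider an ordinary resonance
transformation for which $\la_k=0$ at the Chebyshev point for all positive
$k\neq\ka$. Then some two- or three-point correlator of $\G$ violates the fusion
rules.
\end{theorem}

\begin{proof}
For $i\in K_+$, let $\p_i'$ be the constant vector field in the times whose form
\eqref{var} at $t^\circ$ is $(p/i)\,d(w^i+w^{-i})$. Since $w/\zeta$ is a series
in $\zeta^{-2p}$, the field $\p_i'$ is $\p/\p t_i$ plus a combination of the
$\p/\p t_{i-2pa}$, $a>0$. At $t^\circ$ the following holds.

(a) $\p_l'\F=0$ unless $l=\ka$ or $2p$ divides $l+p+q$. This follows from the
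exponents in $y=w^q+w^{-q}$, because $\ka+2pa\in\Gamma$ for $a>0$.

(b) $\p_i'\p_j'\F=\delta_{ij}/i$ unless $2p$ divides $i+j$. Indeed, by
\eqref{free} this derivative is $\Res\,(w^j+w^{-j})\,d(w^i)_+/ij$, where
$(\ )_+$ keeps the positive powers of $\zeta$. The term $w^j$ contributes only if
$2p$ divides $i+j$. The other term gives $\Res w^{-j}dw^i/ij$.

(c) By the residue formula for third derivatives \cite{Kr},
$\p_i'\p_j'\p_k'\F$ is a non-zero multiple of the sum of residues of
$dT_i\,dT_j\,dT_k/(dx\,dy)$ at the zeros of $dx$. So it is a non-zero multiple of
\[ \sum_{a=1}^{p-1}(-1)^a\,\frac{\sin i\theta\,\sin j\theta\,\sin k\theta}
{\sin q\theta},\qquad \theta=\frac{\pi a}{p}. \]
Suppose that $i,j,k$ have, up to sign, labels $(r_1,s_1),(r_2,s_2),(r_3,s_3)$
with $\sum r_i$ and $\sum s_i$ odd. Then the sum is
$\pm\sum_a\prod\sin(r_iq\theta)/\sin q\theta$. By Verlinde's formula this is
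$\pm p/2$ times the multiplicity of $U_1$ in $U_{r_1}U_{r_2}U_{r_3}$, whatever
the $s_i$ are.

Now let $\G=\F(t(\la))+h(\la)$ have diagonal two-point correlators. A homogeneous
series vanishes on the $\la_\ka$-axis unless its weight lies in
$2p\ZZ_{\geq0}$. So at the Chebyshev point
\begin{equation}\label{span}
\frac{\p^nt}{\p\la_{k_1}\cdots\p\la_{k_n}}\in\operatorname{span}
\Big\{\p_l'\ :\ l\in\sum k_i-(n-1)(p+q)-2p\ZZ_{\geq0}\Big\}.
\end{equation}
In particular $\p t/\p\la_i=\p_i'+\sum_{a>0}c_a\p'_{i-2pa}$. We show by induction
on $i$ that all $c_a$ vanish. Let $j=i-2pa$. Then $2p$ does not divide $i+j$, so
$h_{ij}=0$. By (a) and \eqref{span}, the term with $\p^2t/\p\la_i\p\la_j$
contributes to $\G_{ij}$ only if $i-pa\in q+p\ZZ_{\geq0}$. That is impossible,
since $i\notin\Gamma$. So (b) gives $0=\G_{ij}=c_a/j$.

Put $W=(i+j+k-p-q)/2$. The derivative $h_{ijk}$ has weight $2W$. By the chain
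rule, (a), (b) and \eqref{span}, we have $\G_{ijk}=\p_i'\p_j'\p_k'\F$ provided
that
\begin{equation}\label{nonres}
W\notin p\ZZ,\qquad W-q,\ W-i,\ W-j,\ W-k\ \notin\ p\ZZ_{\geq0}.
\end{equation}
The following triples cover all cases of the theorem:
\[ \begin{array}{llll}
\text{model}&\text{labels}&i,\ j,\ k&W\\ \hline
p\geq3,\ q>3p&(2,1),(2,1),(1,3)&2q-p,\ 2q-p,\ q-3p&2q-3p\\
p\geq4,\ q<3p&(3,1),(3,1),(1,3)&3q-p,\ 3q-p,\ 3p-q&2q\\
p=3,\ q=8&(2,1),(1,3),(2,5)&13,\ 1,\ 1&2
\end{array} \]
Each of them satisfies \eqref{nonres}, and has $\G_{ijk}\neq0$ by (c). None is
admissible. In the first two rows the square of the first label contains only
labels $(r,1)$, and $[(1,3)]$ is not among them since $q\geq5$. In the last row
$[(1,3)]=[(2,5)]$, and its square $[(1,1)]+[(1,3)]+[(1,5)]$ does not contain
$[(2,1)]=[(1,7)]$.
\end{proof}

\end{document}
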